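# Roots and τ-rigid modules for cluster-tilted algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that over any cluster-tilted algebra the indecomposable τ-rigid modules are determined by their dimension vectors. In Dynkin and Euclidean type the same holds for all τ-rigid modules; in wild type it may fail for decomposable ones. The proof uses a second result: Ringel's description of the indecomposable modules of a cluster-concealed algebra by a root system extends to all cluster-tilted algebras. We also exhibit an acyclic cluster algebra in which two cluster variables have the same denominator with respect to a suitable seed.

&nbsp;

We work over an algebraically closed field $k$. Let $A$ be a finite-dimensional hereditary algebra, $T=\bigoplus_i T_i$ a basic tilting module, $B=\operatorname{End}(T)$, and $C=B\ltimes I$ with $I=\operatorname{Ext}^2_B(DB,B)$. The algebras $C$ obtained in this way are the *cluster-tilted* algebras ([BMR1], [ABS]). If $T$ is preprojective, $C$ is called *cluster-concealed*. A $C$-module $N$ is *τ-rigid* if $\operatorname{Hom}_C(N,\tau N)=0$.

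Ringel [R] and, independently, Geng and Peng showed that for $C$ representation-finite the indecomposable $C$-modules are determined by their dimension vectors. In that case all of them are τ-rigid. We remove the hypothesis on $C$.

**Theorem 1.** *Let $C$ be any cluster-tilted algebra. Two indecomposable τ-rigid $C$-modules with the same dimension vector are isomorphic.*

These dimension vectors are the $f$-vectors of the non-initial cluster variables, that is, the multidegrees of their $F$-polynomials ([CK], [FK]). We obtain:

**Corollary.** *In a skew-symmetric cluster algebra which has an acyclic seed, and for an arbitrary initial seed, different non-initial cluster variables have different $f$-vectors.*

The second theorem concerns all indecomposable $C$-modules. Let $G=\operatorname{Hom}_A(T,-)$ and $F=\operatorname{Ext}^1_A(T,-)$. Let $g\colon K_0(A)\to K_0(B)=K_0(C)$ be the isomorphism with $g(\mathbf{dim}\,M)=\mathbf{dim}\,G(M)-\mathbf{dim}\,F(M)$. The restriction of a $C$-module $N$ to $B$ has the form $N_G\oplus N_F$, with $N_G$ in the image of $G$ and $N_F$ in the image of $F$. We put
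$$\mathbf{sdim}\,N=\mathbf{dim}\,N_G-\mathbf{dim}\,N_F .$$

**Theorem 2.** *Let $T$ be any tilting module.*

(a) *There is a bijection $\iota\colon\operatorname{ind}A\to\operatorname{ind}C$ with $\iota(M)|_B\cong G(M)\oplus F(M)$.*

(b) *The vectors $\mathbf{sdim}\,N$ with $N\in\operatorname{ind}C$ are the vectors $g(a)$ with $a$ a positive root for $A$. There is one such $N$ if $a$ is real, and there are infinitely many if $a$ is imaginary.*

For $T$ preprojective, (a) is Proposition 4 of [R], and Ringel asks there for an extension to other tilting modules. In the preprojective case he also shows that $N_G$ and $N_F$ have disjoint supports. Then $\mathbf{dim}\,N$ is obtained from $\mathbf{sdim}\,N$ by taking absolute values, and (b) gives his description of the dimension vectors.

**Theorem 3.** *Let $A$ be of Dynkin or Euclidean type. Any two τ-rigid $C$-modules with the same dimension vector are isomorphic.*

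**Remarks.**

**1. Earlier work.** Theorem 1 answers a question which goes back to Buan, Marsh and Reiten [BMR2]. Beyond finite type, it was known for transjective modules and for cluster-concealed algebras (Assem and Dupont [AD]), and for tame type (Fu and Geng [FG1]). This left the wild case with $T$ having a regular summand.

In Dynkin type, Theorem 3 amounts to the denominator conjecture, which Fu and Geng verified type by type [FG2]. The types $\mathbb A,\mathbb D,\widetilde{\mathbb A},\widetilde{\mathbb D}$ are covered by Yurikusa's results on surfaces [Y]. Our proof needs no classification and includes $\widetilde{\mathbb E}_6,\widetilde{\mathbb E}_7,\widetilde{\mathbb E}_8$.

**2. About the proofs.** For Theorem 2 we start from Ringel's observation that $\operatorname{mod}A$ and $\operatorname{mod}C$ are governed by mutually dual bimodules. In place of his use of directedness we count orbits over finite fields, as Kac [K1] does in order to change the orientation of a quiver.

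For Theorem 1 we use that $T$ is also a cotilting module, so that it gives two torsion pairs. Comparing them shows that a counterexample would come from real roots $m,m'$ with $(m,m')\ge2$. An $\mathfrak{sl}_2$-argument, suggested by the work of Peng and Xiao [PX], turns this inequality into embeddings of modules. These embeddings and Theorem 2 lead to a contradiction.

**3. Limits.** Example 7.1 shows that Theorem 3 does not extend to all wild algebras; we do not determine the wild algebras for which it holds. Example 7.2 shows that in the Corollary one cannot replace $f$-vectors by denominator vectors.

## 1. Notation.

We may assume that $A$ is the path algebra of a connected quiver. We write $\operatorname{Ext}$ for $\operatorname{Ext}^1_A$, and $\hom$, $\operatorname{ext}$ for dimensions. The dimension vector of an $A$-module is denoted by the corresponding small letter. Let $\langle-,-\rangle$ be the Euler form, $q(a)=\langle a,a\rangle$ and $(a,b)=\langle a,b\rangle+\langle b,a\rangle$. The Coxeter transformation is also denoted by $\tau$. It is an isometry, and $\langle a,\tau b\rangle=-\langle b,a\rangle$.

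A module $M$ is *rigid* if $\operatorname{Ext}(M,M)=0$, and *exceptional* if it is also indecomposable; then $\operatorname{End}(M)=k$. Rigid $A$-modules are determined by their dimension vectors. Since $A$ is hereditary,
$$\operatorname{Ext}(M_1,M_2)=0\quad\text{for any submodule $M_1$ and any factor module $M_2$ of a rigid module.}\tag{1}$$

The module $T$ yields two torsion pairs, with torsion classes $\mathcal G,\mathcal R$ and torsionfree classes $\mathcal F,\mathcal S$:
$$\begin{aligned}\mathcal G&=\{M\mid \operatorname{Ext}(T,M)=0\},&\quad \mathcal F&=\{M\mid\operatorname{Hom}(T,M)=0\},\\ \mathcal R&=\{M\mid\operatorname{Hom}(M,T)=0\},&\quad \mathcal S&=\{M\mid \operatorname{Ext}(M,T)=0\}.\end{aligned}$$
Here $\mathcal G$ consists of the modules generated by $T$, and $\mathcal S$ of those cogenerated by $T$. We have $\mathcal G\cap\mathcal S=\operatorname{add}T$ and
$$\operatorname{Hom}(\mathcal G,\mathcal F)=0,\qquad \operatorname{Hom}(\mathcal R,\mathcal S)=0,\qquad \operatorname{Ext}(\mathcal S,\mathcal G)=0.\tag{2}$$
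As $T$ is sincere, a module $Y\in\mathcal R$ has no non-zero projective summand. Hence $\mathbf{dim}\,\tau Y=\tau y$, and $\tau Y\in\mathcal G$ by the Auslander–Reiten formula.

Let $\mathcal C$ be the cluster category of $A$, so that $C=\operatorname{End}_{\mathcal C}(T)$. For $M$ in $\mathcal C$ put
$$\overline M=\operatorname{Ext}^1_{\mathcal C}(T,M)=\operatorname{Hom}_{\mathcal C}(T,\tau M).$$
This gives a bijection between the objects without summands in $\operatorname{add}T$ and the $C$-modules, up to isomorphism [BMR1]. Rigid objects correspond to τ-rigid modules [AIR]. An $A$-module $M$ is rigid if and only if it is rigid in $\mathcal C$, and by [BMRRT]
$$(\mathbf{dim}\,\overline M)_i=\operatorname{ext}(T_i,M)+\operatorname{ext}(M,T_i).\tag{3}$$

If $A$ is representation-infinite, a large power of the autoequivalence $\tau^{-1}$ of $\mathcal C$ moves $T$ and any finitely many further objects to $A$-modules without preinjective summands. This does not change $C$.

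## 2. Dual bimodules. Proof of Theorem 2.

Let $R,S$ be finite-dimensional algebras and $E$ a finite-dimensional $R$-$S$-bimodule. Call $e\in E$ *indecomposable* if the algebra $\{(a,b)\in R\times S\mid ae=eb\}$ is local. Use the corresponding notion for the dual bimodule $DE$.

**Lemma 1.** *The sets of $(R^\times\times S^\times)$-orbits of indecomposable elements in $E$ and in $DE$ have the same cardinality.*

Proof: First, let $k$ be the algebraic closure of a finite field. We consider the finite subfields $\mathbb F$ containing a fixed one over which $R,S,E$ are defined and $R/\operatorname{rad}R$, $S/\operatorname{rad}S$ are split.

Extend $E$ additively to the categories of projective modules, and form the categories of $E$-matrices and of $DE$-matrices (see [R, section 3]). Both are Krull–Remak–Schmidt categories. An object has a coordinate vector $\gamma$, which lists the multiplicities of the indecomposable projective modules involved. The isomorphism classes with coordinate vector $\gamma$ are the orbits of a group $\Gamma_\gamma$ on a vector space $E_\gamma$, respectively on its dual. For one $\gamma$ this is the action in the lemma.

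An element of $\Gamma_\gamma(\mathbb F)$ has equally many fixed points on $E_\gamma(\mathbb F)$ and on the dual space. So the numbers of orbits agree. By Krull–Remak–Schmidt and induction on $\gamma$, the two categories have equally many indecomposables over $\mathbb F$ with coordinate vector $\gamma$.

By Galois descent, these indecomposables correspond to the $\operatorname{Gal}(k/\mathbb F)$-orbits of length $j\geq 1$ of indecomposables over $k$ with coordinate vector $\gamma/j$. Let $a_\gamma(\mathbb F)$ be the contribution of $j=1$. The contribution of $j>1$ is determined by the numbers $a_{\gamma/j}(\mathbb F')$ with $\mathbb F'\supseteq\mathbb F$. A second induction shows that $a_\gamma(\mathbb F)$ is the same for both categories, for all $\mathbb F$. Thus the numbers of indecomposable orbits over $k$ are equal or both infinite.

Now fix an integer $j$ and the dimensions of $R,S,E$. The assertion that, for all structure constants, $E$ has at least $j$ indecomposable orbits if and only if $DE$ has, is a first-order sentence. It holds over the algebraic closures of all finite fields, hence over every algebraically closed field.

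Finally, if there are infinitely many indecomposable orbits, there are $|k|$ of them. This is clear for $k$ countable. For $k$ uncountable, any covering of a constructible set by fewer than $|k|$ constructible sets has a finite subcovering. ∎

**Proof of Theorem 2.** Fix $U\in\mathcal G$ and $X\in\mathcal F$. Let $E=\operatorname{Ext}(X,U)$ and $\Gamma=\operatorname{Aut}U\times\operatorname{Aut}X$. We use two facts from [R] (Propositions 1–3 and the corollaries in section 7), which are proved there for arbitrary $T$:

- The indecomposable $A$-modules with torsion submodule $U$ and torsionfree factor $X$ correspond bijectively to the $\Gamma$-orbits of indecomposable elements of $E$.
- The indecomposable $C$-modules with restriction $G(U)\oplus F(X)$ correspond bijectively to the $\Gamma$-orbits of indecomposable elements of $\operatorname{Hom}(U,\tau X)=DE$.

A module $M$ of the first kind has $G(M)=G(U)$ and $F(M)=F(X)$, so Lemma 1 gives (a). Since $\mathbf{sdim}\,\iota(M)=g(m)$, part (b) follows from Kac's theorem. ∎

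## 3. The two torsion submodules of a rigid module.

For an $A$-module $M$ we write the two canonical sequences as
$$0\to U\to M\to X\to0,\qquad 0\to Y\to M\to V\to0,$$
with $U\in\mathcal G$, $X\in\mathcal F$, $Y\in\mathcal R$, $V\in\mathcal S$. For a second module $M'$ we write $U',X',Y',V'$.

**Lemma 2.** *We have $\overline M|_B=G(\tau Y)\oplus F(X)$. The ideal $I$ maps the first summand into the second and annihilates the second. Moreover,*
$$(\mathbf{dim}\,\overline M)_i=\langle t_i,\tau y-x\rangle .$$
*If $M$ is indecomposable and not in $\operatorname{add}T$, then $x+\tau y$ is a positive root.*

Proof: The algebra $C$ is graded, with $B$ in degree $0$ and $I$ in degree $1$. The module $\overline M$ is graded, with $\operatorname{Hom}(T,\tau M)$ in degree $0$ and $\operatorname{Ext}(T,M)=F(X)$ in degree $1$. Also
$$\operatorname{Hom}(T,\tau M)=D\operatorname{Ext}(M,T)=D\operatorname{Ext}(Y,T)=G(\tau Y).$$
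The formula follows, since $\tau Y\in\mathcal G$ and $X\in\mathcal F$. For the last assertion, $\iota^{-1}(\overline M)$ is an indecomposable $A$-module with torsion submodule $\tau Y$ and torsionfree factor $X$. ∎

**Lemma 3.** *If $M$ is rigid, then $X$ and $Y$ are rigid, and $\langle u,x\rangle=0=\langle y,v\rangle$. If $M$ is exceptional and not in $\operatorname{add}T$, then also*
$$\langle v,u\rangle=0,\qquad q(x+\tau y)=1+\langle\tau y,x\rangle .$$

Proof: The first two equalities follow from (1) and (2). As $\operatorname{Hom}(U,X)=0$, the space $\operatorname{Ext}(X,X)$ embeds into $\operatorname{Ext}(M,X)=0$. Dually, $Y$ is rigid.

Let $M$ be exceptional and not in $\operatorname{add}T$. A non-zero map $V\to U$ would give an automorphism $M\to V\to U\to M$, so $M$ would lie in $\mathcal G\cap\mathcal S$. Thus $\operatorname{Hom}(V,U)=0$, and (2) gives $\langle v,u\rangle=0$. Using $\langle m,x\rangle=q(x)$ and $\langle y,m\rangle=q(y)$, we get
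$$0=\langle m-y,m-x\rangle=1-q(x)-q(y)+\langle y,x\rangle .$$
Now use $q(x+\tau y)=q(x)+q(y)-\langle y,x\rangle+\langle\tau y,x\rangle$. ∎

For two modules $M,M'$ put
$$d=m-m',\qquad \xi=x-x',\qquad \eta=y-y',$$
so that $d=\xi+(u-u')=\eta+(v-v')$.

**Proposition 1.** *Let $M,M'$ be rigid, with $\mathbf{dim}\,\overline M=\mathbf{dim}\,\overline{M'}$. Then $\xi=\tau\eta$ and*
$$-2q(\xi)=\operatorname{ext}(U,X')+\operatorname{ext}(U',X)+\operatorname{ext}(Y,V')+\operatorname{ext}(Y',V).$$
*If $\xi=0$, then $\overline M\cong\overline{M'}$.*

Proof: The $t_i$ form a basis of $K_0(A)$, so Lemma 2 gives $\xi=\tau\eta$. Hence $q(\xi)=q(\eta)$ and
$$\langle a,\xi\rangle=-\langle\eta,a\rangle\quad\text{for all }a.\tag{4}$$
By Lemma 3 and (2),
$$\begin{aligned}\langle d,\xi\rangle&=q(\xi)+\langle u-u',x-x'\rangle=q(\xi)+\operatorname{ext}(U,X')+\operatorname{ext}(U',X),\\ \langle\eta,d\rangle&=q(\eta)+\langle y-y',v-v'\rangle=q(\eta)+\operatorname{ext}(Y,V')+\operatorname{ext}(Y',V).\end{aligned}$$
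By (4), the left sides add up to zero. This proves the formula.

Let $\xi=0$. Then $\eta=0$, so $X\cong X'$ and $Y\cong Y'$ by rigidity. By Lemma 2, both $\overline M$ and $\overline{M'}$ belong to the family of $C$-modules parametrized by the vector space $\operatorname{Hom}_B(I\otimes_BG(\tau Y),F(X))$. Being τ-rigid, they have no self-extensions, so their orbits in the module variety are open by Voigt's lemma. These orbits define two non-empty open subsets of the vector space, and such subsets meet. ∎

## 4. Pairs of roots.

In this section $k=\mathbb C$. Let $\mathfrak g$ be the Kac–Moody algebra of the quiver and $\mathfrak n$ its positive part. We use the following facts from [K2, chapter 5]. Roots have connected support. The Weyl group permutes the positive imaginary roots. Each of these is conjugate to a vector $b$ with $(b,\alpha_i)\le0$ for all simple roots $\alpha_i$.

The constructible functions on the varieties of representations which are constant on isomorphism classes form an algebra. The product is
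$$(\varphi*\psi)(M)=\int_{M_1\subseteq M}\varphi(M_1)\,\psi(M/M_1)\,d\chi,$$
where $\chi$ is the Euler characteristic. Schofield's theorem states that $U(\mathfrak n)$ embeds into this algebra, the generators going to the characteristic functions of the simple modules [L, section 10]. The elements of $\mathfrak n$ become functions supported on indecomposable modules; see [GLS, sections 1.1 and 4].

**Lemma 4.** *Let $M,M'$ be indecomposable modules such that $m\ne m'$ are real roots with $h=(m,m')\ge2$. Then $m-m'$ is an imaginary root. Assume that it is positive. Then $m-jm'$ is a positive root for $1\le j\le h-1$. Whenever $1\le j\le h$ and $m-jm'$ is positive, $M$ has a filtration with $j$ factors isomorphic to $M'$ and one further factor, which is indecomposable.*

Proof: Take non-zero elements $e_m\in\mathfrak g_m$, $e\in\mathfrak g_{m'}$, $f\in\mathfrak g_{-m'}$. Since $q(m+m')>1$, the vector $m+m'$ is not a root. So $e_m$ is a highest weight vector of weight $h$ for the copy of $\mathfrak{sl}_2$ generated by $e,f$. For $j\le h$, the element $\varphi_j=(\operatorname{ad}f)^je_m$ is therefore non-zero, and $(\operatorname{ad}e)^j\varphi_j$ is a non-zero multiple of $e_m$.

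In particular $m-m'$ is a root, and $q(m-m')=2-h\le0$. If it is positive, so is its image $m-(h-1)m'$ under the reflection at $m'$. Then all $m-jm'$ with $j\le h-1$ are positive.

If $m-jm'$ is positive, then $\varphi_j\in\mathfrak n$. By Kac's theorem, the functions $e_m$ and $e$ are non-zero multiples of the characteristic functions of $M$ and $M'$. Hence one of the products $e^a*\varphi_j*e^{j-a}$ does not vanish at $M$. This gives the filtration. ∎

**Proposition 2.** *Let $M,M'$ be non-isomorphic exceptional modules with $h=(m,m')\ge2$ and $m-m'$ positive. Then $M'$ is a submodule or a factor module of $M$. If it is a submodule, then:*

(a) *some embedding $M'\to M$ has an indecomposable cokernel;*

(b) *$(M')^{h-1}$ embeds into $M$;*

(c) *$(M')^h$ embeds into $M$, or $M$ is generated by $M'$.*

Proof: The first assertion is Lemma 4 with $j=1$. Let $M'$ be a submodule. Then $\operatorname{Hom}(M,M')=0$, since $\operatorname{End}(M)=k$. So in any filtration given by Lemma 4 the further factor is the top one. The submodule below it is $(M')^j$, as $M'$ is rigid. This proves (a) and (b), and also (c) if the real root $m-hm'$ is positive.

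Otherwise $b=hm'-m$ is a positive real root. We have $(m',b)=h$, and $w=m'-b=m-(h-1)m'$ is a positive root. Lemma 4, applied to $m',b$ with $j=1$, shows that $M'$ has a submodule or a factor module $W$ with dimension vector $w$. Now
$$\langle m,w\rangle=1-(h-1)\langle m,m'\rangle\ge1,$$
so $\operatorname{Hom}(M,W)\neq0$. Thus $W$ cannot be a submodule of $M'$, and it is a factor module.

Let $J$ be the quotient of $M$ by the trace of $M'$. As $M'$ is rigid, $\operatorname{Hom}(M',J)=0$, hence $\operatorname{Hom}(W,J)=0$. By (1), $\operatorname{Ext}(M',J)=0=\operatorname{Ext}(M,J)$. Therefore
$$\hom(M,J)=\langle m,\mathbf{dim}\,J\rangle=\langle w,\mathbf{dim}\,J\rangle\le0,$$
and $J=0$. ∎

We also need a standard fact about root systems.

**Lemma 5.** *Let $a,b$ be positive imaginary roots. Then $(a,b)\le0$. If $(a,b)=0=q(b)$ and $a+2b$ is a root, then $a$ and $b$ are proportional.*

Proof: Using the Weyl group, we may assume $(b,\alpha_i)\le0$ for all $i$. This gives $(a,b)\le0$. If equality holds, then $(b,\alpha_i)=0$ for $i\in\operatorname{supp}a$. So no vertex of $\operatorname{supp}a\setminus\operatorname{supp}b$ is adjacent to $\operatorname{supp}b$. As $a+2b$ has connected support, $\operatorname{supp}a\subseteq\operatorname{supp}b$. Since $q(b)=0$, the vector $b$ is a radical vector for its support, which is therefore a Euclidean diagram. Now $q(a)\le0$ shows that $a$ lies in the same one-dimensional radical. ∎

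## 5. Proof of Theorem 1.

For $A$ representation-finite, the theorem is in [R]. So by section 1 we may assume that the two $C$-modules are $\overline M,\overline{M'}$, where $M,M'$ are exceptional $A$-modules not in $\operatorname{add}T$. We assume $m\ne m'$ and derive a contradiction.

The dimension vectors of the exceptional modules, and the dimensions of the Ext-spaces between them, do not depend on the field [CB]. In view of (3) we may therefore take $k=\mathbb C$.

**Step 1. We have $(m,m')\ge2$.** Put
$$p=-q(\xi),\qquad r=\hom(V,U')+\hom(V',U).$$
Proposition 1 gives $p\ge0$. By Lemma 3, (2) and (4),
$$-r=\langle v-v',u-u'\rangle=\langle d-\eta,d-\xi\rangle=q(d)+\langle\eta,\xi\rangle=q(d)+p .$$
Hence
$$h:=(m,m')=2-q(d)=2+p+r.\tag{5}$$

By (3), our hypothesis is preserved when we pass to the dual modules over $A^{\mathrm{op}}$. It is also symmetric in $M,M'$. So by Lemma 4 and Proposition 2 we may assume that *$M'$ is a submodule of $M$*.

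**Step 2. Some values of the Euler form.** Now $\operatorname{Hom}(M,M')=0$, so $\operatorname{Hom}(V,U')=0$ and $r=\hom(V',U)$. By (1), $\operatorname{Ext}(U',X)=0=\operatorname{Ext}(Y',V)$. Put
$$\varepsilon=\operatorname{ext}(U,X'),\qquad\varepsilon'=\operatorname{ext}(Y,V'),\qquad s=1+\operatorname{ext}(M,M').$$
The space $\operatorname{Ext}(M,M')$ maps onto $\operatorname{Ext}(Y,V')$. Together with Proposition 1, this gives
$$\varepsilon+\varepsilon'=2p,\qquad s\ge1+\varepsilon'.\tag{6}$$
From Lemma 3 and (2) we get
$$\langle u,\xi\rangle=\varepsilon,\qquad\langle u',\xi\rangle=0,\qquad\langle\eta,v\rangle=0,\qquad\langle\eta,v'\rangle=-\varepsilon'.\tag{7}$$
Writing $d=\eta+(v-v')$ or $d=\xi+(u-u')$, and using (4), we deduce
$$\langle d,u\rangle=-\varepsilon-r,\qquad\langle d,u'\rangle=0,\qquad\langle v,d\rangle=0.\tag{8}$$
Consequently
$$s=\langle m,d\rangle=\langle y,d\rangle=\langle y,\eta\rangle+\varepsilon',\qquad -s=\langle d,m'\rangle=\langle d,x'\rangle=\langle\xi,x'\rangle-\varepsilon .$$
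Since $\langle\tau y',\xi\rangle=\langle y',\eta\rangle=\langle y,\eta\rangle+p$, we arrive at
$$\langle\tau y',\xi\rangle=s+\varepsilon-p,\qquad\langle\xi,x'\rangle=\varepsilon-s.\tag{9}$$

Let $c=-\langle\tau y',x'\rangle$. As $\tau Y'\in\mathcal G$ and $X\in\mathcal F$, we have $\langle\tau y',x'+\xi\rangle\le0$. By (9) and (6),
$$c\ \ge\ s+\varepsilon-p\ \ge\ 1+p.\tag{10}$$

**Step 3. We have $\varepsilon=r=0$.** Suppose that $(M')^j$ embeds into $M$, with $j\ge1$. The embedding maps $(Y')^j$ into $Y$. The quotient $Z_j=Y/(Y')^j$ lies in $\mathcal R$. Thus $\tau Z_j$ lies in $\mathcal G$, and its dimension vector is $\tau z_j=\xi-(j-1)\tau y'$. By (2), (9) and (10),
$$0\ \ge\ \langle\tau z_j,x'\rangle=\varepsilon-s+(j-1)c\ \ge\ \varepsilon-s+(j-1)(s+\varepsilon-p).\tag{11}$$
For $j=3$ the right side is $s+3\varepsilon-2p$, which is at least $1+2\varepsilon$ by (6). So $(M')^3$ does not embed into $M$, and Proposition 2(b) gives $h\le3$.

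If $h=2$, then $p=r=0$ by (5), and $\varepsilon=0$ by (6).

Let $h=3$, so that $p+r=1$. We may use (11) with $j=2$. It reads $0\ge\langle\tau z_2,x'\rangle\ge2\varepsilon-p$, so $\varepsilon=0$. Suppose that $r=1$ and $p=0$. Then $\langle\tau z_2,x'\rangle=0$, which means $\operatorname{Ext}(\tau Z_2,X')=0$. By Proposition 2(c), $M$ is generated by $M'$. Since $\operatorname{Hom}(U',X)=0$, the module $X$ is generated by $X'$. Hence $\operatorname{Ext}(\tau Z_2,X)=0$, and $\langle\tau z_2,x\rangle=0$. Subtracting, we obtain
$$0=\langle\tau z_2,\xi\rangle=q(\xi)-\langle\tau y',\xi\rangle=-s,$$
which is impossible. Thus $r=0$.

**Step 4. The vector $\xi$ is a positive imaginary root, and $\langle x',\xi\rangle\ge0$.** By Proposition 2(a), we can choose the embedding of $M'$ so that $L=M/M'$ is indecomposable. It restricts to an embedding $U'\to U$, with cokernel $W$, and it induces a map $X'\to X$. Let $K$ be the cone of this map in $D^b(\operatorname{mod}A)$. There is a triangle
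$$W\to L\to K\to W[1].$$

Since $\varepsilon=0$, both $\operatorname{Hom}$ and $\operatorname{Ext}$ from $U\oplus U'$ to $X\oplus X'$ vanish. Hence $\operatorname{Hom}(W,K[i])=0$ for all $i$.

A map from $L$ to $U$ or $U'$ gives an endomorphism of $M$ which vanishes on $M'$, so it is zero. By (8) and Step 3, $\langle d,u\rangle=\langle d,u'\rangle=0$. Thus also $\operatorname{Ext}(L,U\oplus U')=0$. Hence $\operatorname{Hom}(L,W[i])=0$ for all $i$.

It follows that $L\to K$ induces bijections
$$\operatorname{End}(L)\to\operatorname{Hom}(L,K)\leftarrow\operatorname{End}(K),$$
and so an algebra isomorphism $\operatorname{End}(L)\cong\operatorname{End}(K)$. Thus $K$ is indecomposable. As $A$ is hereditary, $K$ is the direct sum of the cokernel and the shifted kernel of $X'\to X$. Its class $\xi=\mathbf{dim}\,\tau Z_1$ is non-negative, so $K$ is the cokernel. Therefore $\xi$ is a positive root, and it is imaginary since $q(\xi)=-p\le0$.

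Finally, $K$ is a factor module of $M$. By (7) and (1), $\langle x',\xi\rangle=\langle m',\xi\rangle=\hom(M',K)\ge0$.

**Step 5. The contradiction.** By Lemma 2, both $\rho=x'+\tau y'$ and $\rho+2\xi=x+\tau y$ are positive roots. By Lemma 3 and (10), $q(\rho)=1-c\le0$, so $\rho$ is imaginary. From (7), (4) and (6) we get
$$\langle x',\xi\rangle+\langle\xi,\tau y'\rangle=\langle m',\xi\rangle+\langle\eta,m'-v'\rangle=\varepsilon'=2p .$$
Adding the two terms of (9) gives $(\rho,\xi)=p\ge0$. Lemma 5 now shows that $p=0$, and that $\rho$ is proportional to $\xi$. As $q(\xi)=0$, it follows that $\langle\rho,\xi\rangle=0$. But by Step 4 and (9),
$$\langle\rho,\xi\rangle=\langle x',\xi\rangle+s>0 .$$
This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 3.

Let $M,M'$ be rigid objects of $\mathcal C$ with $\mathbf{dim}\,\overline M=\mathbf{dim}\,\overline{M'}$.

**Dynkin type.** If $M,M'$ are modules, Proposition 1 gives $q(\xi)\le0$. So $\xi=0$ and $\overline M\cong\overline{M'}$.

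In general, $M=M_0\oplus P[1]$ with $M_0$ a rigid module, $P$ projective and $\operatorname{Hom}(P,M_0)=0$. Define $U,X,Y,V$ using $M_0$, subtract $\mathbf{dim}\,P$ from each of $m,u,y$, and do the same for $M'$. Let $\nu$ be the Nakayama functor. The description of $\overline M$ in Lemma 2 holds with $\tau Y$ replaced by $\tau Y\oplus\nu P$. This module has dimension vector $\tau y$, and it is rigid because $\operatorname{Ext}(\nu P,\tau Y)\cong\operatorname{Hom}(P,Y)=0$.

We still have $\langle u,x\rangle=\langle y,v\rangle=0$, $\langle u,x'\rangle\le0$ and $\langle y,v'\rangle\le0$, and likewise with $M,M'$ interchanged. So the proof of Proposition 1 again gives $q(\xi)\le0$, and then $\overline M\cong\overline{M'}$.

**Euclidean type.** We may assume that $T,M,M'$ are modules without preinjective summands. Then all preinjective modules lie in $\mathcal G$, so $X'$ has no preinjective summand. Let $\delta$ be the null root. By Proposition 1, $\xi=\eta=j\delta$ for an integer $j$, and the four Ext-spaces listed there vanish. It suffices to show that $j=0$. By symmetry, suppose that $j>0$.

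Both $\operatorname{Hom}$ and $\operatorname{Ext}$ from $Y\oplus Y'$ to $V'$ vanish. So $\langle\delta,v_0\rangle=0$ for each indecomposable summand $V_0$ of $V'$. Thus $V'$ is regular.

Suppose that $X'$ is regular. Then it has no extensions, in either direction, with a module of dimension vector $j\delta$ in a homogeneous tube. The general representation of dimension vector $x'+j\delta$ therefore has a direct summand of dimension vector $j\delta$. But this general representation is the rigid module $X$, and $q(j\delta)=0$. So $X'$ must have a preprojective summand.

An indecomposable preprojective summand $X_0$ of $X'$ is a factor module of $M'$, and $\operatorname{Hom}(V',X_0)=0$. Hence $X_0$ receives a non-zero map from an indecomposable summand of $Y'$, necessarily a preprojective one.

Choose an indecomposable preprojective summand $Y_0$ of $Y'$ such that no other summand of $Y'$ is a predecessor of it. If $\operatorname{Ext}(\tau Y_0,X')\ne0$, then some $X_0$ as above maps non-trivially to $\tau^2Y_0$, contrary to the choice of $Y_0$. Thus $\langle\tau y_0,x'\rangle=0$, and
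$$\langle\tau y_0,x\rangle=j\langle\tau y_0,\delta\rangle>0 .$$
This contradicts (2), since $\tau Y_0\in\mathcal G$ and $X\in\mathcal F$. ∎

## 7. Examples.

**7.1.** *Theorem 1 fails if only one of the two modules is required to be indecomposable.* Take the quiver $1\to2\rightrightarrows3\to4$ and the cluster-tilting object
$$T=P(1)[1]\oplus P(4)[1]\oplus S(3)\oplus R,$$
where $R$ is the exceptional module with dimension vector $(0,1,2,0)$. Let $M$ be the exceptional module with dimension vector $(2,2,3,3)$; its two outer maps are bijective. Let $M'=P(1)\oplus S(1)\oplus S(4)$. This module is rigid, with dimension vector $(2,1,2,3)$.

The tops and socles of $M$ and $M'$ are supported at $1$ and $4$. So there are no non-zero maps, in either direction, between $M\oplus M'$ and $S(3)\oplus R$. For these two summands $T_i$, the coordinates (3) are therefore $-(t_i,m)$ and $-(t_i,m')$. For $P(i)[1]$ they are $m_i$ and $m'_i$. One finds
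$$\mathbf{dim}\,\overline M=(2,3,1,6)=\mathbf{dim}\,\overline{M'}.$$
Here $\overline M$ is indecomposable, whereas $\overline{M'}$ has three indecomposable summands.

**7.2.** *Two cluster variables with the same denominator.* The denominator conjecture of Fomin and Zelevinsky for cluster monomials was disproved by Fei, see [Y]. Its weak form, for cluster variables, holds in finite and tame type [FG1]. We show that the weak form can fail for an acyclic cluster algebra.

Take the quiver with vertices $0,\dots,6$ and arrows
$$0\to1,\ \ 0\to2,\ \ 0\to3,\ \ 0\to4,\ \ 1\to2,\ \ 3\to4,\ \ 2\to5,\ \ 2\to6,\ \ 4\to5,\ \ 4\to6 .$$
It has the automorphism $\sigma=(1\,3)(2\,4)$. Starting with the cluster $x_0,\dots,x_6$ and mutating at $5,6,0,2$ in this order, we obtain the cluster variable
$$z=\frac{x_0x_1(1+x_2x_4)^2+x_5x_6(1+x_1x_2x_3x_4)}{x_0x_2x_5x_6}.$$
Then $\sigma z$ is a cluster variable different from $z$.

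Mutating instead at $1,2,3,4$, we obtain a cluster $x_0,y_1,y_2,y_3,y_4,x_5,x_6$. It is permuted by $\sigma$, and
$$x_1=\frac{x_0y_2+x_0^2+y_1x_5x_6}{y_1y_2},\qquad x_2=\frac{x_0^2+y_1x_5x_6}{y_2},$$
with the corresponding formulas for $x_3,x_4$. All coefficients are positive, so the orders of the poles of $z$ can be read off term by term. The denominator of $z$ with respect to the new cluster is
$$x_0\,y_1\,y_2^2\,y_3\,y_4^2\,x_5\,x_6 .$$
It is invariant under $\sigma$, so it is also the denominator of $\sigma z$.
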